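\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{Uniquely hamiltonian graphs with prescribed degrees\\ from a $12$-cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brinkmann and De Pauw proved that every finite set of integers with minimum $4$, other than possibly
$\{4\}$, $\{4,5\}$ and $\{4,6\}$, is the degree set of a $3$-connected uniquely hamiltonian graph.
Their proof depends on three graphs that were found and verified by computer. We give a short proof that
needs no computer. All degree sets come from a $12$-cycle with two inscribed triangles and a path that
adjusts the degrees, and the computer verification is replaced by a congruence modulo $4$. We also recover
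their results on the frequencies of the degrees and on sets with minimum $2$ or $3$.
\end{abstract}

\section{Introduction}

A graph with exactly one hamiltonian cycle is called \emph{uniquely hamiltonian}. The vertex degrees alone
can rule this property out. Smith's theorem \cite{Tutte} excludes cubic graphs, and Thomason
\cite{Thomason} excluded all graphs in which every degree is odd. Sheehan \cite{Sheehan} conjectured that
$4$-regular graphs are excluded as well. For $d$-regular graphs this was proved for $d\ge 23$ in \cite{HSV},
and a recent preprint \cite{LLN} lowers the bound to $17$. In the other direction, $3$-connected uniquely
hamiltonian graphs with degrees $3$ and $d$ are constructed in \cite{GJLSZ} for every even $d\ge4$, and Fleischner
\cite{Fleischner} found examples with degrees $4$ and $14$. Brinkmann and De Pauw \cite{BD} refined his
method. They determined all possible degree sets with minimum $2$ or $3$, and showed that all sets with
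minimum $4$ occur, with the possible exceptions $\{4\}$, $\{4,5\}$ and $\{4,6\}$. Our aim is a simpler proof of
this last result, which is Theorem~\ref{thm:four} below.

The proof in \cite{BD} reduces the problem to finding small graphs, called seeds, with suitable degrees and a
unique hamiltonian path between two given vertices. It then uses three seeds, on $18$, $16$ and $16$
vertices, each the start of a series of larger ones. The seeds come from a computer search, and the uniqueness of their
paths and their connectivity are checked by computer. We keep the reduction, and prove it in full in the
form that we need. The simplification lies in the seeds. We observe that the $\{4,5,6\}$-seed of \cite{BD} splits
at three vertices into a $12$-cycle with two inscribed triangles and a single vertex. The first part forces
the hamiltonian path, for a reason that takes a few lines (Lemma~\ref{lem:Q}). The single vertex can therefore be
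replaced by a path, and after moving one edge this gives all remaining degree sets at once. The only fact
about hamiltonian cycles that our constructions take for granted is that the Petersen graph has none.

All graphs are finite and simple, and a vertex of degree $3$ is called \emph{cubic}. A \emph{chord} of a uniquely
hamiltonian graph is an edge outside its hamiltonian cycle. The following notions are from \cite{BD}. Let $M$ be a
finite set of integers with $\min M\ge 2$. A \emph{realization} of $M$ is a uniquely hamiltonian graph whose set
of degrees is $M$ and which is $3$-connected ($2$-connected if $2\in M$). If there is one, $M$ is
\emph{uhc-realizable}.

A set $M$ with $|M|>1$ is \emph{strongly uhc-realizable} if, whenever $M\setminus\{\min M\}$ is partitioned into
two possibly empty sets $D_1$ and $D_2$, there are constants $c_1,c_2>0$ and infinitely many realizations $G$ in
which each degree in $D_1$ occurs at most $c_1$ times and each degree in $D_2$ at least $c_2|V(G)|$ times. We
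will always prove this by giving, for each large $j$, a realization of order $\Theta(j)$ in which each degree
in $D_1$ occurs $O(1)$ times and each degree in $D_2$ at least $j$ times.

\section{Minimum degree 2 or 3}

Minimum degree $2$ needs no preparation.

\begin{remark}
Every finite set $M$ with minimum $2$ is uhc-realizable, and strongly so if $|M|>1$.
\end{remark}

\begin{proof}
Take one clique $K_{d-1}$ for each $d\in D_1$ and $j\ge3$ cliques $K_{d-1}$ for each $d\in D_2\cup\{2\}$, all
disjoint. Order their vertices cyclically and connect consecutive ones through a new vertex of degree $2$.
The new vertices force the hamiltonian cycle.
\end{proof}

The four lemmas of this section will also be used for minimum degree $4$. By \emph{inserting} an edge $\{a,b\}$ we
mean adding it, where each of $a$ and $b$ is either an old vertex or a new vertex that subdivides an edge. Two
new vertices must lie on different edges, and the result must be simple. These are the operations of Barnette
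and Gr\"unbaum, and they preserve $3$-connectivity \cite{BG,Schmidt}. Clearly, so does adding a vertex with
at least three neighbours.

Let $G$ and $H$ be disjoint graphs, let $x$ be a cubic vertex of $G$ with neighbours $x_1,x_2,y$, and let $z$ be
a cubic vertex of $H$ with neighbours $s,t,v$. To \emph{glue} $G$ and $H$, delete $x$ and $z$ and add the edges
$\{x_1,s\}$, $\{x_2,t\}$ and $\{y,v\}$. To \emph{splice} $H$ into $G$ at $(x,y)$, glue them and then contract
$\{y,v\}$ to a vertex that is again called $y$. Splicing is the operation of Fleischner \cite{Fleischner} as
modified in \cite{BD}.

\begin{lemma}\label{lem:conn}
Gluing or splicing two $3$-connected graphs gives a $3$-connected graph.
\end{lemma}

\begin{proof}
The graphs $A=G-x$ and $B=H-z$ are $2$-connected, and there are three disjoint links between them, each an edge
or a common vertex. Let $K$ be a set of at most two vertices. If $K$ meets each of $A$ and $B$ in at most one
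vertex, then $A-K$ and $B-K$ are connected and some link avoids $K$. Otherwise we may assume $K\subseteq V(A)$.
Then $B-K$ is connected. As $G-K$ is connected, every component of $A-K$ contains a neighbour of $x$, and so is
linked to $B-K$.
\end{proof}

After gluing, every hamiltonian cycle avoids exactly one of the three new edges. The hamiltonian cycles therefore
correspond to the pairs of hamiltonian cycles of $G$ and $H$ that avoid corresponding edges at $x$ and $z$. For
example, in the wheel with $d\ge3$ spokes each rim edge is avoided by exactly one hamiltonian cycle. If $G$ is
uniquely hamiltonian, $z$ is a rim vertex, and the chord at $x$ corresponds to a rim edge, then the glued graph is
uniquely hamiltonian. We call this \emph{adding a $d$-wheel}. It replaces $x$ by one vertex of degree $d$ and
$d-1$ cubic vertices.

For splicing, call $H$ (together with $z,s,t,v$) a \emph{plugin} if $H$ is $3$-connected and $H-v$ is uniquely
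hamiltonian. A plugin is \emph{strong} if no hamiltonian cycle of $H$ contains the path $s,z,t$. In the language
of \cite{BD}, the graph $H-z$ is then an H-plugin or a strong H-plugin, respectively.

\begin{lemma}[cf.\ \cite{BD,Fleischner}]\label{lem:splice}
Let $G$ have a unique hamiltonian cycle $C$, let $\{x,y\}$ be a chord with $x$ cubic, and let $H$ be a plugin.
Suppose that $H$ is strong, or $y$ has a neighbour of degree $2$, or $x$ and $y$ have a common neighbour. Then
splicing $H$ into $G$ at $(x,y)$ gives a uniquely hamiltonian graph. Its hamiltonian cycle is $C$ with $x$ replaced
by the unique hamiltonian path of $H-v-z$ from $s$ to $t$.
\end{lemma}

\begin{proof}
The cycle described is hamiltonian. Let $C'$ be any hamiltonian cycle and put $I=V(H)\setminus\{v,z\}$. The number of
edges of $C'$ leaving $I$ is positive and even, and each of them is $\{x_1,s\}$, $\{x_2,t\}$ or an edge at $y$.

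If there are two, contracting $I$ to $x$ turns $C'$ into a hamiltonian cycle of $G$, which must be $C$. So
the two edges are $\{x_1,s\}$ and $\{x_2,t\}$, and $C'$ is the cycle described.

Otherwise there are four, two of them at $y$, and $C'$ runs from $s$ to $t$ through exactly the vertices of
$I\cup\{y\}$. Hence $H$ is not strong. Contracting $I\cup\{y\}$ to $x$ gives a hamiltonian cycle of $G-y$, so $y$ has
no neighbour of degree $2$. Finally, if $y$ were adjacent to $x_i$, we could put $y$ between $x_i$ and $x$ on that
cycle and obtain a hamiltonian cycle of $G$ through the chord $\{x,y\}$. Thus all three conditions fail.
\end{proof}

Let $P$ consist of a hexagon $h_0,h_1,\dots,h_5$, three triangles $T_i=\{p_i,u_i,q_i\}$ with the edges
$\{h_i,p_i\}$ and $\{q_i,h_{i+3}\}$ for $i=0,1,2$, and the triangle $u_0,u_1,u_2$. This is Fleischner's graph $P^-$
\cite{Fleischner}. If we delete the edges of the last triangle, contract each $T_i$ to a vertex, and add a vertex
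$c$ adjacent to $T_0,T_1,T_2$, we get the Petersen graph.

\begin{lemma}\label{lem:P}
The graphs $P$ and $P-\{u_1,u_2\}$, the latter obtained by deleting an edge, are $3$-connected. Each has exactly two
hamiltonian cycles, consisting of the three paths $h_i,p_i,u_i,q_i,h_{i+3}$ and one of the two perfect matchings of
the hexagon.
\end{lemma}

\begin{proof}
The hexagon with its three long diagonals is $K_{3,3}$. With all new vertices on the diagonals, insert
$\{u_0,u_1\}$, $\{u_0,u_2\}$, the three edges $\{p_i,q_i\}$, and finally $\{u_1,u_2\}$. This proves $3$-connectivity.

A hamiltonian cycle with no edge of the triangle $u_0,u_1,u_2$ contains the three paths, and exactly the two
matchings complete them. Any other hamiltonian cycle has one or two edges in this triangle, forming a path from
$u_i$ to $u_j$, say. By parity it has one edge from $T_i$ to the hexagon, one from $T_j$, and none or two from the third
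triangle $T_l$. With none it would contain all edges of $T_l$, so it has two. Replacing the path by
$T_i,c,T_j$ and contracting the triangles now gives a hamiltonian cycle of the Petersen graph, which is impossible.
\end{proof}

As in \cite{BD}, we pass from two hamiltonian cycles to one by the known trick of gluing two copies with a twist.

\begin{lemma}\label{lem:host}
For every $n\ge 11$ there is a $3$-connected uniquely hamiltonian graph $G_n$ that consists of six vertices of
degree $4$ and $2n$ cubic vertices, the cubic vertices being paired by $n$ chords.
\end{lemma}

\begin{proof}
Glue $P$ and a copy $P'$ at $h_0$ and $h_0'$, with new edges $\{p_0,h_1'\}$, $\{h_1,p_0'\}$ and $\{h_5,h_5'\}$. No
hamiltonian cycle of $P$ avoids $\{h_0,p_0\}$ and exactly one avoids $\{h_0,h_5\}$, so the result is uniquely
hamiltonian. The vertices of degree $4$ are the $u_i$ and $u_i'$, and their chords form two triangles. The other
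chords pair the $22$ cubic vertices, so this is $G_{11}$. Adding a $3$-wheel to $G_n$ gives $G_{n+1}$.
\end{proof}

\begin{theorem}
A finite set $M$ with minimum $3$ is strongly uhc-realizable if it has an even element, and is not uhc-realizable
otherwise.
\end{theorem}

\begin{proof}
The second statement is Thomason's theorem \cite{Thomason}. Let $e\in M$ be even. Glue two copies of
$P-\{u_1,u_2\}$ as in the last proof. In the resulting uniquely hamiltonian graph all vertices are cubic except
$u_0$ and $u_0'$, which have degree $4$ and have chords to cubic vertices.

We raise these two degrees with a plugin from \cite{BD}. In the Petersen graph, let $z$ subdivide $\{h_0,h_1\}$,
insert $\{z,c\}$, and put $v=c$. After deleting $v$, the vertices $T_0,T_1,T_2,z$ have degree $2$ and force a unique
hamiltonian cycle. So this is a plugin, and it is strong because the Petersen graph is not hamiltonian. Splicing it at
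$(x,y)$ raises the degree of $y$ by $2$, adds only cubic vertices, and gives $y$ new chords to cubic vertices.
By repetition we get a realization of $\{3,e\}$. Now add one $d$-wheel for each $d\in D_1$ and $j$ of them for each
$d\in D_2\cup\{3\}$.
\end{proof}

\section{Minimum degree 4}

From now on we splice only at chords with two cubic ends. Then $x$ disappears, $y$ gets degree $\deg_H(v)+1$, and no
other degree changes. Accordingly, the \emph{final degree} of $v$ is $\deg_H(v)+1$, and that of any other vertex of
$H-z$ is its degree in $H$. The \emph{type} of a plugin is its set of final degrees.

\begin{lemma}[cf.\ \cite{BD}]\label{lem:strong}
Let $H$ be a plugin whose type contains $4$. Then there is a strong plugin $H^*$ of the same type, obtained by splicing
five copies of $H$ into a fixed graph.
\end{lemma}

\begin{proof}
Subdivide the edge $\{h_0,h_1\}$ of $P$ by a vertex $z^*$. By Lemma~\ref{lem:P} the result is uniquely hamiltonian,
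and $\{h_1,h_2\}$, $\{h_3,h_4\}$, $\{h_5,h_0\}$ and the edges $\{p_i,q_i\}$ are chords. Splice copies of $H$ successively at
\[
(p_0,q_0),\quad (p_1,q_1),\quad (p_2,q_2),\quad (h_5,h_0),\quad (h_2,h_1).
\]
In the first three steps $u_i$ is a common neighbour of $x$ and $y$, and in the last two $y$ is adjacent to $z^*$,
which has degree $2$. By Lemma~\ref{lem:splice} we get a uniquely hamiltonian graph in which $\{h_3,h_4\}$ is still a chord.

Let $H^*$ arise by adding a vertex $v^*$ adjacent to $z^*,h_3,h_4$, and let $z^*$ and $v^*$ play the roles of $z$ and $v$. A
hamiltonian cycle of $H^*$ through $h_0,z^*,h_1$ would contain $h_3,v^*,h_4$, and so would give a hamiltonian cycle of
$H^*-v^*$ through the chord $\{h_3,h_4\}$. Hence there is none. We can also build $H^*$ from $P$ by inserting
$\{z^*,v^*\}$, restoring $\{h_3,h_4\}$, and splicing afterwards, so $H^*$ is $3$-connected. The vertices outside the copies
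of $H$ are $z^*$ and the vertices $u_0,u_1,u_2,h_3,h_4,v^*$, which have final degree $4$.
\end{proof}

It remains to find plugins of the required types. Let $Q$ be the cycle $0,1,\dots,11$ on $\mathbb{Z}_{12}$ together with
the triangles $0,4,8$ and $2,6,10$.

\begin{lemma}\label{lem:Q}
The only hamiltonian path of $Q$ from a vertex $a\in\{0,1,5,9\}$ to a vertex $b\in\{3,7,11\}$ is $0,1,\dots,11$.
\end{lemma}

\begin{proof}
The odd vertices have degree $2$, and each edge of the $12$-cycle contains exactly one of them. So a hamiltonian path
omits one edge of the cycle at each odd endpoint and contains all the others. If $a=0$, the path is the cycle minus an
edge, and hence $b=11$.

If $a$ is odd, the path omits $\{a,a+\varepsilon\}$ and $\{b,b+\delta\}$ for some $\varepsilon,\delta\in\{1,-1\}$. It
has exactly one triangle edge, which must join $a+\varepsilon$ to $b+\delta$. Thus $a+\varepsilon\equiv b+\delta\pmod 4$.
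Since $b\equiv a+2\pmod 4$, this means $\delta=-\varepsilon$. But then $a+\varepsilon$ and $b+\delta$ are the ends of the
same remaining arc of the $12$-cycle, and the triangle edge closes this arc to a cycle, a contradiction.
\end{proof}

\begin{lemma}\label{lem:plugins}
There is a plugin of type $\{4,5,6\}$, and for all $k\ge7$ and $d\ge5$ there is a plugin $H_{k,d}$ of type $\{4,d,k\}$.
If $k\ge 8$, then $H_{k,d}$ can be enlarged to a plugin with any number of additional vertices of degree $4$, all old
degrees being unchanged.
\end{lemma}

\begin{proof}
\emph{Construction.} Add five vertices $s,t,v,w,z$ to $Q$. Join $s$ to $0,1,5,9$, join $t$ to $1,5,9$, join both $v$
and $w$ to $3,7,11$, and join $z$ to $s,t,v$. So far $s,v,t,w$ have final degrees $5,5,4,3$, the vertex $0$ has degree $5$,
and the rest of $Q$ has degree $4$. Now add a path $R=r_1,\dots,r_m$ in one of two ways.
\begin{itemize}
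\item For type $\{4,5,6\}$, let $m=1$ and join $r_1$ to $s,v,t,w$. These get final degrees $6,6,5,4$. (Without $v$ and $z$,
this is the $\{4,5,6\}$-seed of \cite{BD}.)
\item For $H_{k,d}$, replace the edge $\{0,8\}$ by $\{v,8\}$ and let $m=(k-6)+(d-4)$. Join the first $k-6$ vertices of $R$
to $s$ and $v$, join the last $d-4$ to $t$ and $w$, and add $\{r_1,w\}$ and $\{r_m,s\}$. Then $s,v,t,w$ have final degrees
$k,k,d,d$, and all vertices of $Q$ and $R$ have degree $4$.
\end{itemize}

\emph{Uniqueness.} Let $H$ be either graph. Deleting $s,t,w$ from $H-v$ leaves three components, with vertex sets
$\{z\}$, $V(Q)$ and $V(R)$. A hamiltonian cycle of $H-v$ therefore traverses each of them in one piece, one between each
pair of $s,t,w$. As $z$ lies between $s$ and $t$, the piece in $Q$ leads from a neighbour of $s$ or $t$ to a neighbour of
$w$. By Lemma~\ref{lem:Q} it is $0,1,\dots,11$, and so it lies between $s$ and $w$. Hence $R$ lies between $w$ and $t$. It
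can be traversed in only one way, because $r_1$ is not adjacent to $t$ if $m>1$. So the only hamiltonian cycle of $H-v$ is
\[
z,\ s,\ 0,1,\dots,11,\ w,\ r_1,\dots,r_m,\ t.
\]

\emph{Enlargement.} Suppose that this cycle has an edge $\{a,b\}$ in $R$, with $a$ adjacent to $s$ and $b$ adjacent to
$s$ and $v$. For $k\ge8$ we can take $(a,b)=(r_1,r_2)$. Delete $\{a,s\}$ and $\{b,v\}$, and add to $R$ a vertex $b'$
adjacent to $a,b,s,v$. The old degrees do not change. As before, a hamiltonian cycle of $H-v$ traverses $R$ in one piece
from $w$ to $t$. It must then contain $a,b',b$, so it is the old cycle with $b'$ placed between $a$ and $b$. The step
can be repeated with $(b,b')$ in place of $(a,b)$.

\emph{Connectivity.} Start with $K_4$ on $t,1,5,9$, where the triangle $1,5,9$ is to be subdivided into the $12$-cycle.
Insert $\{0,4\}$, $\{4,8\}$, $\{2,6\}$, $\{6,10\}$, $\{3,7\}$, and then $\{w,11\}$ with $w$ subdividing $\{3,7\}$. Add $s$,
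and add $r_m$ with neighbours $s,t,w$. For $i=m-1,\dots,1$, let $r_i$ subdivide $\{w,r_{i+1}\}$ and insert its edge to $s$
or $t$. For each enlargement step, let $b'$ subdivide $\{a,s\}$ and insert $\{b',b\}$. Finally add $v$, $z$ and the missing
edges. Every step preserves $3$-connectivity.
\end{proof}

The main theorem of \cite{BD} follows. There, part (ii) is stated with the additional assumption $7\notin M$.

\begin{theorem}\label{thm:four}
Let $M$ be a finite set of integers with minimum $4$.
\begin{itemize}
\item[(i)] If $M$ is none of $\{4\}$, $\{4,5\}$ and $\{4,6\}$, then $M$ is uhc-realizable.
\item[(ii)] If $5,6\notin M$ and $\max M\ge 8$, then $M$ is strongly uhc-realizable.
\end{itemize}
\end{theorem}

\begin{proof}
Take any list of $n\ge11$ plugins from Lemma~\ref{lem:plugins}, with repetitions allowed. Make them strong by
Lemma~\ref{lem:strong}, and splice them into $G_n$ at the $n$ chords that pair the cubic vertices. By
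Lemmas~\ref{lem:conn} and~\ref{lem:splice} the result is $3$-connected and uniquely hamiltonian. Its degree set is the
union of the types in the list. Put $k=\max M$.

(i) If $M=\{4,5,6\}$, use $11$ copies of the plugin of that type. Otherwise $k\ge7$, and we use $11$ copies of $H_{k,d}$
for each $d\in M\setminus\{4\}$.

(ii) Use $11$ copies of $H_{d,d}$ for each $d\in D_1$ and $j\ge11$ copies for each $d\in D_2$, and enlarge one copy of
$H_{k,k}$ by $j$ vertices of degree $4$. The resulting realization has order $\Theta(j)$. Each degree in $D_2$ occurs at
least $j$ times, and the number of vertices with degree in $D_1$ does not depend on $j$.
\end{proof}

\section{Final remarks}

We have not decided the sets $\{4\}$, $\{4,5\}$ and $\{4,6\}$. Our construction misses them because of the edge
$\{s,0\}$, by which the hamiltonian cycle enters $Q$. In the first plugin of Lemma~\ref{lem:plugins} this edge gives the
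vertex $0$ degree $5$, while $v$ has final degree $6$. Replacing $\{0,8\}$ by $\{v,8\}$ brings the first number down to
$4$, but raises the second to $7$.

No attempt was made to keep the graphs small. The computer search in \cite{BD} gives smaller seeds: for $\{4,7\}$ it
gives one with $18$ vertices, whereas the corresponding graph $H_{7,7}-v-z$ has $19$.

\end{document}
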